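\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sw}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\Dir}{{\rm Dir}}
\newcommand{\Neu}{{\rm Neu}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[H\"ormander calculus on weighted Sobolev spaces]{H\"ormander calculus of optimal order and complex-time semigroup estimates for the Laplacian on weighted Sobolev spaces}
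\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet and Neumann Laplacian on power-weighted Sobolev spaces over the half-space. Roodenburg proved that these operators have, after a shift, a bounded $H^\infty$-calculus of angle zero, and found the growth of their semigroups in real time. We upgrade this calculus to a H\"ormander calculus and compute its optimal order. We also determine, up to constants, the norm of the semigroups on the whole right half-plane. For Muckenhoupt weights in dimension at least three, the upper bound for the order relies on the recent local smoothing and cone square function estimates. All other results are independent of them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We determine how smooth a spectral multiplier of the Dirichlet or Neumann Laplacian has to be in order to act on a power-weighted Sobolev space, and how large the heat semigroups are near the imaginary axis. Write $x=(x_1,\tilde x)\in\R^d_+=\R_+\times\R^{d-1}$ and $w_\gamma(x)=|x_1|^\gamma$, and put $k_\Dir=0$, $k_\Neu=1$. Throughout, $X\ne\{0\}$ is a UMD Banach space, $d\geq1$, $\bc\in\{\Dir,\Neu\}$ and
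\begin{equation}\label{eq:range}
p\in(1,\infty),\quad k\in\NN_0,\quad \gamma\in(-1,(k+2-k_\bc)p-1)\setminus\{jp-1:j\in\NN_1\}.
\end{equation}
We work on the Sobolev space with compatibility conditions $Y:=W^{k,p}_{\Delta,\bc}(\R^d_+,w_\gamma;X)$, that is,
\[
Y=\big\{f\in W^{k,p}(\R^d_+,w_\gamma;X):\operatorname{Tr}\partial_1^{k_\bc+2j}f=0\text{ if }j\in\NN_0,\ k_\bc+2j<k-\tfrac{\gamma+1}p\big\}.
\]
The Laplacian on $Y$ with domain $W^{k+2,p}_{\Delta,\bc}(\R^d_+,w_\gamma;X)$ is denoted by $\Delta_\bc$.

Such weights allow solutions of (stochastic) parabolic equations to be singular at the boundary, and exponents beyond the Muckenhoupt range $\gamma<p-1$ are of particular interest. The $H^\infty$-calculus in this setting was developed by Lindemulder and Veraar \cite{LV} and by Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV}. For all parameters \eqref{eq:range}, Roodenburg \cite[Theorem 1.1]{Ro} proved that $\lambda-\Delta_\bc$, $\lambda>0$, has a bounded $H^\infty$-calculus of angle zero. He also showed that $\Delta_\bc$ generates the heat semigroup $T^d_\bc$ given by odd or even reflection, and that
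\[
\|T^d_\bc(t)\|\eqsim\Gamma(t):=1+t^{\alpha_{\bc,\gamma}-1},\qquad \alpha_{\bc,\gamma}:=\max\Big\{1,\frac{\gamma+k_\bc p+1}{2p}\Big\},\quad t>0.
\]
These results concern holomorphic multipliers on a fixed sector, with no control of the constants in terms of the angle. Our aim is to replace holomorphy by the least possible finite smoothness.\\

Fix $0\neq\eta\in C_{\rm c}^\infty(\R_+)$. The H\"ormander class $\HH^s$ is defined by the norm
\[
\|F\|_{\HH^s}:=\sup_{t>0}\|\eta F(t\,\cdot)\|_{H^s(\R)}.
\]
For $s>\frac12$ its elements are bounded and continuous. Let $\Sw_\bc$ consist of the functions in $\Sw(\R^d;X)$ that are odd ($\bc=\Dir$) or even ($\bc=\Neu$) in $x_1$. We identify them with their restrictions to $\R^d_+$, which are dense in $Y$ by \cite[Lemma 2.5 and the proof of Lemma 2.6]{Ro}. With $D=-\ii\nabla$, put
\[
F(\lambda-\Delta_\bc)f:=\big(F(\lambda+|D|^2)f\big)\big|_{\R^d_+},\qquad f\in\Sw_\bc,\ \lambda\geq0.
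\]
This formula gives the semigroup and the resolvent, so it is consistent with the holomorphic calculus. We say that $\lambda-\Delta_\bc$ has a \emph{bounded $\HH^s$-calculus} if
\[
C_s(\lambda):=\sup\{\|F(\lambda-\Delta_\bc)\|_{\LL(Y)}:\|F\|_{\HH^s}\le1\}<\infty;
\]
see \cite{KW} for the abstract theory. The relevant exponents are $a:=\frac{\gamma+1}p$, $\beta:=|\frac1p-\frac12|$ and
\begin{align*}
\sigma=\sigma(p,a)&:=(d-1)\beta+\max\{\beta,|a-\tfrac12|\},\\
s_*=s_*(p,a)&:=\max\Big\{\frac12,\ \sigma,\ \Big|a-\frac1p\Big|,\ \frac14+\frac{(d-1)\beta+|a-\frac1p|}2\Big\}.
\end{align*}
Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and let $X$ be a Hilbert space, for instance $X=\CC$.
\begin{enumerate}[(i)]
\item\label{it:calc} If $s>s_*$, then $\lambda-\Delta_\bc$ has a bounded $\HH^s$-calculus for all $\lambda>0$, and $C_s(\lambda)\eqsim\Gamma(1/\lambda)$. If in addition $\gamma<(2-k_\bc)p-1$, then $C_s(0)<\infty$.
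\item\label{it:opt} If $\frac12<s<s_*$, then $C_s(\lambda)=\infty$ for every $\lambda\geq0$.
\item\label{it:semi} Uniformly for $\operatorname{Re}z>0$,
\[
\|T^d_\bc(z)\|_{\LL(Y)}\eqsim\Big(\frac{|z|}{\operatorname{Re}z}\Big)^{\sigma}\,\Gamma(\operatorname{Re}z).
\]
\end{enumerate}
For an arbitrary UMD space $X$ we have:
\begin{enumerate}[(i),start=4]
\item\label{it:umd} The conclusions of \ref{it:calc} hold for $s>d+\frac12+(a-1)_+$.
\end{enumerate}
\end{theorem}

Bounded holomorphic functions on a sector around $\R_+$ belong to every $\HH^s$. So the calculus of \cite[Theorem 1.1]{Ro} is strengthened for all its parameters, and its growth estimate is the case $z>0$ of \ref{it:semi}.

For $\gamma=0$ one has $s_*=\max\{\frac12,d\beta\}$, the exponent behind the Bochner--Riesz conjecture. Accordingly, \emph{for $d\ge3$ and $\gamma<p-1$, the proof of \ref{it:calc} uses the local smoothing estimate \cite{OAI} and the cone square function estimate \cite{Te1,Te2}.} These are recent preprints whose proofs we have not checked. We take the estimates as given, in the standard form stated in Theorem \ref{thm:input}, and this case may be read as conditional on that statement. Nothing else depends on these preprints. In particular, \ref{it:calc} does not when $d\le2$ or $\gamma>p-1$.

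The closest earlier results concern Lebesgue spaces on the full space. Multipliers on $L^p(\R,|x|^\gamma)$ were treated by Muckenhoupt, Wheeden and Young \cite{MWY}, and the case $d=1$ of our Theorem \ref{thm:Ap} is essentially theirs. The optimal order on unweighted $L^p(\R^2)$ is due to Carbery \cite{Ca} and Carbery, Gasper and Trebels \cite{CGT}. For the unweighted semigroup exponent $d\beta$, see \cite{AEH}.

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item The order $s_*$ depends neither on $k$ nor on $\bc$. Its third term matters only for $d=1$. For $d\geq2$ and $\gamma>p-1$ we have $s_*=\sigma=(d-1)\beta+a-\frac12$.
\item The last term of $s_*$ is not detected by the semigroup. It comes from waves that travel in the normal direction while focusing tangentially. For $d=2$, $p=4$, $\gamma=2$, both $\sigma$ and the unweighted order equal $\frac12$, but $s_*=\frac58$.
\item Taking $\lambda=1/t$ and $F(\tau)=(2-t\tau)_+^\delta$ gives $\|(1+t\Delta_\bc)_+^\delta\|\lesssim\Gamma(t)$ for $\delta>s_*-\frac12$.
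\item We do not decide the endpoint $s=s_*$ or the optimal order for a general UMD space. As in \cite{Ro}, the exponents $\gamma=jp-1$ are excluded.
\end{enumerate}
\end{remark}

\subsubsection*{Outline}
Section \ref{sec:red} reduces estimates on $Y$ to estimates on Lebesgue spaces with Muckenhoupt weights. Section \ref{sec:Ap} contains the multiplier theorem on those spaces. Part \ref{it:semi} is proved in Section \ref{sec:semi}, and the remaining parts in Section \ref{sec:proof}.

\subsection*{Notation}
We write $\langle x\rangle=1+|x|$ and $L^rL^p=L^r(\R;L^p(\R^{d-1}))$, with $x_1$ as the outer variable. The spectrum of a function is the support of its Fourier transform. In each dimension, $\phi\in C^\infty_{\rm c}(B(0,2))$ is radial and equals $1$ on $B(0,1)$, and $\psi=\phi-\phi(2\,\cdot)$. We put
\[
\|f\|_{L^p_b}:=\big\||x_1|^{b-\frac1p}f\big\|_{L^p(\R^d;X)},\qquad \|m\|_{M^p_b}:=\|m(D)\|_{\LL(L^p_b)},
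\]
so that $L^p_a=L^p(\R^d,w_\gamma;X)$. The norm of $M^p_b$ is invariant under dilations and translations of $m$. For $X=\CC$ and $0<b<1$, the dual of $L^p_b$ is $L^{p'}_{1-b}$. Both $\sigma$ and $s_*$ are invariant under $(p,b)\mapsto(p',1-b)$. For $R\in2^\ZZ$, let $\chi_R$ be the indicator function of $\{R\le|x_1|<2R\}$.

\section{Reduction to Muckenhoupt weights}\label{sec:red}
Let $0<b<1$. By the weighted maximal inequality in $x_1$, uniformly in $r>0$,
\begin{equation}\label{eq:max}
\|K(t,\cdot)\|_{L^1(\R^{d-1})}\lesssim r^{-1}\langle t/r\rangle^{-2}\text{ for all }t\quad\Longrightarrow\quad\|K*f\|_{L^p_b}\lesssim\|f\|_{L^p_b}.
\end{equation}
This also holds for $p=\infty$, since $|t|^{-b}$ is an $A_1$ weight. In particular, Schwartz functions belong to $M^p_b$.

If $m$ is bounded and radial and $f\in\Sw_\bc$, then $m(D)f$ is smooth and has the parity of $f$. It therefore satisfies the compatibility conditions, and only its norm has to be estimated. As $m(D)$ commutes with derivatives,
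\begin{equation}\label{eq:small}
\|m(D)\|_{\LL(Y)}\lesssim\|m\|_{M^p_a}\qquad\text{if }a<1.
\end{equation}
The next proposition replaces \eqref{eq:small} for large weight exponents.

\begin{proposition}\label{prop:lift}
Let $a>1$, $b\in[\frac1p,1)$, $N=k+2$, $\kappa\geq1$ and $\Lambda>0$. Let $m\in C^\infty(\R^d)$ be bounded and radial. Put $\Lambda_j=2^j\Lambda$, $m_0=\phi(\cdot/\Lambda)m$ and $m_j=\psi(\cdot/\Lambda_j)m$ for $j\geq1$. If
\[
\|m\|_{M^p_b}\le A\quad\text{and}\quad\|\Delta^Nm_j\|_{M^p_b}\le A(\kappa/\Lambda_j)^{2N}\quad(j\geq0),
\]
then $\|m(D)\|_{\LL(Y)}\le CA\kappa^{a-b}\Gamma(\Lambda^{-2})$, with $C$ independent of $m$, $A$, $\kappa$ and $\Lambda$.
\end{proposition}

The proof uses a decomposition into pieces with cancellation.

\begin{lemma}\label{lem:atoms}
Let $a>1$, $n=\lfloor a\rfloor$, $f\in\Sw_\bc$, $|\alpha|\le k$ and $\nu=\min\{|\alpha|+1-k_\bc,n\}$. There are a multi-index $\mu$ of length $\nu$ and Schwartz functions $v_\rho$, $\rho\in2^\ZZ$, supported in $\{|x_1|\le2\rho\}$, such that $h_\rho:=\partial^\mu v_\rho$ satisfies
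\[
\|h_\rho\|_p+\rho^{-\nu}\|v_\rho\|_p\lesssim\rho^{\frac1p-a}\min\{1,\rho\}^{n-\nu}c_\rho,\qquad\|(c_\rho)\|_{\ell^p}\lesssim\|f\|_Y,
\]
and $m(D)\partial^\alpha f=\sum_\rho m(D)h_\rho$ in $\Sw'$ for every bounded $m$.
\end{lemma}

\begin{proof}
Put $n'=\min\{n,k\}$. By \eqref{eq:range}, $n<a$ and $n\le n'+1-k_\bc$. Choose $\mu'\le\alpha$ with $|\mu'|=\min\{|\alpha|,n\}$ and let $u=\partial^{\alpha-\mu'}f$. The derivatives of $u$ up to order $n'$ are bounded in $L^p_a$ by a multiple of $\|f\|_Y$. Hardy's inequality $\|v\|_{L^p_{c}}\lesssim\|\partial_1v\|_{L^p_{c+1}}$, valid for $c>0$ and $v\in\Sw$, shows that
\[
c_\rho:=\sum_{|\delta|\le n'}\min\{1,\rho\}^{|\delta|-n'}\|(\chi_{\rho/2}+\chi_\rho)\partial^\delta u\|_{L^p_a}
\]
satisfies $\|(c_\rho)\|_{\ell^p}\lesssim\|f\|_Y$. Let $\zeta_\rho=\psi(x_1/\rho)$ and $h_\rho=\partial^{\mu'}(\zeta_\rho u)$. Since $\sum_\rho\zeta_\rho u=u$ in $L^1$, the last assertion holds. By the product rule,
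\[
\|h_\rho\|_p+\rho^{-|\mu'|}\|\zeta_\rho u\|_p\lesssim\rho^{\frac1p-a}\min\{1,\rho\}^{n'-|\mu'|}c_\rho,
\]
and $n'-|\mu'|\geq n-\nu$ in all cases.

If $|\alpha|\geq n$ or $\bc=\Neu$, take $\mu=\mu'$ and $v_\rho=\zeta_\rho u$. Otherwise $u=f$ is odd in $x_1$. Then $v_\rho(x):=\int_{-\infty}^{x_1}(\zeta_\rho f)(t,\tilde x)\dd t$ is supported in $\{|x_1|\le2\rho\}$ and $\|v_\rho\|_p\lesssim\rho\|\zeta_\rho f\|_p$, so we can take $\mu=\mu'+e_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
We estimate $m(D)\partial^\alpha f$ in $L^p_a$ by means of Lemma \ref{lem:atoms}. Put $E_\rho=\rho^{b-a}\min\{1,\rho\}^{n-\nu}c_\rho$ and
\[
B(R,\rho):=\|\chi_Rm(D)h_\rho\|_{L^p_a}\eqsim R^{a-b}\|\chi_Rm(D)h_\rho\|_{L^p_b}.
\]
We have to bound the $\ell^p$-norm in $R$ of $\sum_\rho B(R,\rho)$.

\textit{Step 1: the terms with $R\le8\kappa\rho$.} Since $\|h_\rho\|_{L^p_b}\lesssim E_\rho$, we have $B(R,\rho)\lesssim A(R/\rho)^{a-b}c_\rho$. By Young's inequality for sequences, these terms contribute $\lesssim A\kappa^{a-b}\|f\|_Y$.

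\textit{Step 2: low frequencies of $h_\rho$.} We claim that
\begin{equation}\label{eq:bern}
\|\phi(D/\Omega)h_\rho\|_{L^p_b}\lesssim(\rho\Omega)^{\nu+1-b}E_\rho,\qquad\Omega>0.
\end{equation}
Indeed, $\phi(D/\Omega)h_\rho=\Omega^\nu\Phi(D/\Omega)v_\rho$ with a fixed $\Phi\in\Sw$. If $\rho\Omega\geq1$, use \eqref{eq:max} and $\|v_\rho\|_{L^p_b}\lesssim\rho^{b-1/p}\|v_\rho\|_p$. If $\rho\Omega<1$, take the weighted norm in $x_1$ of the estimate
\[
\|\Phi(D/\Omega)v_\rho(x_1,\cdot)\|_p\lesssim\Omega\langle\Omega x_1\rangle^{-2}\|v_\rho\|_{L^1L^p}\lesssim\Omega\langle\Omega x_1\rangle^{-2}\rho^{1/p'}\|v_\rho\|_p.
\]

\textit{Step 3: the terms with $R>8\kappa\rho$.} Let $r=R/\kappa$. The sum of the $m_j$ with $r\Lambda_j\le1$ is empty if $r\Lambda>1$. Otherwise it equals $m\phi(\cdot/\Omega)$ for some $\Omega\le1/r$. By \eqref{eq:bern}, it maps $h_\rho$ to a function of $L^p_b$-norm $\lesssim A(\rho/r)^{\nu+1-b}E_\rho$.

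Now let $r\Lambda_j>1$ and let $K_j$ be the kernel of $m_j(D)$. The supports of $\chi_R$ and $h_\rho$ are at least $R/2$ apart. In $\chi_R(K_j*h_\rho)$ we may thus replace $K_j(x)$ by
\[
(1-\phi(4x/R))K_j(x)=\frac{R^{-2N}}{(2\pi)^d}\int\widehat\Theta(\omega)\,e^{\ii\omega\cdot x/R}|x|^{2N}K_j(x)\dd\omega,\qquad\Theta(x):=\frac{1-\phi(4x)}{|x|^{2N}}.
\]
Here $\langle\omega\rangle^N\widehat\Theta\in L^1$, as one sees by decomposing $\Theta$ dyadically. The symbol of $e^{\ii\omega\cdot x/R}|x|^{2N}K_j$ is a translate of $\pm\Delta^Nm_j$. It is supported in the ball of radius $2\Lambda_j+|\omega|/R\le2\langle\omega\rangle\Lambda_j$. The hypothesis and \eqref{eq:bern} therefore give
\[
\|\chi_Rm_j(D)h_\rho\|_{L^p_b}\lesssim A(r\Lambda_j)^{-2N}(\rho\Lambda_j)^{\nu+1-b}E_\rho.
\]
As $\nu+1-b\le N$, summation over $j$ yields
\[
B(R,\rho)\lesssim A\kappa^{a-b}\,(r/\rho)^{\delta}\langle r\Lambda\rangle^{-N}\min\{1,\rho\}^{n-\nu}c_\rho,\qquad\delta:=a-1-\nu.
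\]
If $\nu=n$, then $\delta<0$, and Young's inequality applies because $r>8\rho$. If $\nu<n$, then $0<\delta<n-\nu<N$, so that
\[
\sum_Rr^\delta\langle r\Lambda\rangle^{-N}\lesssim\Lambda^{-\delta},\qquad\sum_\rho\rho^{-\delta}\min\{1,\rho\}^{n-\nu}\lesssim1.
\]
Finally, $\nu\geq1-k_\bc$ gives $\delta\le2(\alpha_{\bc,\gamma}-1)$, and hence $\Lambda^{-\delta}\le\Gamma(\Lambda^{-2})$.
\end{proof}

We recall two standard properties of $\HH^s$, $s>\frac12$. First,
\begin{equation}\label{eq:H1}
\|G\|_{\HH^s}\lesssim\|G\|_{H^s}\ \text{ if }\operatorname{supp}G\subseteq[-4,4],\qquad\sup_{\lambda>0}\|F(\lambda+\cdot)\|_{\HH^s}\lesssim\|F\|_{\HH^s}.
\end{equation}
Both follow from $\|\eta G(t\,\cdot)\|_{H^s}\lesssim\|G\|_\infty+t^{s-1/2}\|G\|_{\dot H^s}$. Secondly, the Littlewood--Paley decomposition of $F\circ\exp$ gives a uniformly convergent series of smooth functions
\begin{equation}\label{eq:H2}
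F=\sum_{\kappa\in2^{\NN_0}}F_\kappa,\qquad\|F_\kappa\|_{\HH^r}\lesssim_r\kappa^{r-s}\|F\|_{\HH^s}\quad(r\geq0).
\end{equation}

\begin{corollary}\label{cor:lift}
Let $b=a$ if $a<1$, and let $b\in[\frac1p,1)$ if $a>1$. Suppose that $s_0>\frac12$ and $\|F(|\cdot|^2)\|_{M^p_b}\lesssim\|F\|_{\HH^{s_0}}$ for all $F$. Then $C_s(\lambda)\lesssim\Gamma(1/\lambda)$ for $s>s_0+a-b$ and $\lambda>0$.
\end{corollary}

\begin{proof}
For $a<1$ use \eqref{eq:small} and \eqref{eq:H1}. For $a>1$ let $\|F\|_{\HH^s}\le1$, $m=F_\kappa(\lambda+|\cdot|^2)$ and $\Lambda=\sqrt\lambda$. Then $\|m\|_{M^p_b}\lesssim\kappa^{s_0-s}$. Moreover, $m_j(\Lambda_j\xi)=G_j(|\xi|^2)$, where $G_j$ is supported in $[-4,4]$ and $\|G_j\|_{H^r}\lesssim\kappa^{r-s}$ uniformly in $j$ and $\lambda$. The Laplacian acts on functions of $\tau=|\xi|^2$ as $4\tau\partial_\tau^2+2d\partial_\tau$. So \eqref{eq:H1} gives $\Lambda_j^{2N}\|\Delta^Nm_j\|_{M^p_b}\lesssim\kappa^{2N+s_0-s}$. By Proposition \ref{prop:lift},
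\[
\|F_\kappa(\lambda-\Delta_\bc)\|\lesssim\kappa^{s_0+a-b-s}\Gamma(1/\lambda),
\]
which is summable in $\kappa$.
\end{proof}

\section{Optimal multiplier estimates for Muckenhoupt weights}\label{sec:Ap}
In this section $X=\CC$, and we prove the following theorem.

\begin{theorem}\label{thm:Ap}
If $p\in(1,\infty)$, $b\in(0,1)$ and $s>s_*(p,b)$, then $\|F(|\cdot|^2)\|_{M^p_b}\lesssim\|F\|_{\HH^s}$.
\end{theorem}

\subsection{Unweighted estimates}
We first state the deep results that we use.

\begin{theorem}\label{thm:input}
Let $n\geq2$, $p_n=\frac{2n}{n-1}$, $\eps>0$ and $\kappa\geq1$.
\begin{enumerate}[(a)]
\item\label{in:ls} (Local smoothing.) $\|e^{\ii t|D|}\psi(D)u\|_{L^{p_n}(\R^n\times[-\kappa,\kappa])}\lesssim_\eps\kappa^{1/p_n+\eps}\|u\|_{p_n}$.
\item\label{in:kak} (Kakeya maximal estimate.) If $u^*(\omega)$ is the supremum of the averages of $|u|$ over tubes in $\R^n$ of length $1$, radius $1/\kappa$ and direction $\omega$, then $\|u^*\|_{L^n(S^{n-1})}\lesssim_\eps\kappa^\eps\|u\|_n$.
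\item\label{in:sq} (Cone square function.) Let $\omega_\theta\in S^{n-1}$ be $\kappa^{-1/2}$-separated, and let $U_\theta\in\Sw(\R^{n+1})$ have spectrum in
\[
\big\{(\xi,\tau):\tfrac14\le|\xi|\le4,\ |\tau-|\xi||\le C\kappa^{-1},\ |\xi/|\xi|-\omega_\theta|\le C\kappa^{-1/2}\big\}.
\]
Then $\|\sum_\theta U_\theta\|_{p_n}\lesssim_{\eps,C}\kappa^\eps\|(\sum_\theta|U_\theta|^2)^{1/2}\|_{p_n}$.
\end{enumerate}
\end{theorem}

For $n=2$, parts \ref{in:ls} and \ref{in:sq} are due to Guth, Wang and Zhang \cite{GWZ}, and \ref{in:kak} to C\'ordoba \cite{Co}. For $n\geq3$, part \ref{in:ls} is due to OpenAI \cite{OAI}; see also \cite{Wa}. It implies \ref{in:kak}; see \cite{Ta}. For \ref{in:sq} with $n\geq3$ we refer to Temur \cite{Te1,Te2}.

We need a well-known consequence of \ref{in:ls}. It is a form of the bound for Stein's square function, cf.\ \cite{LRS}.

\begin{lemma}\label{lem:stein}
For $n\geq2$ and $T,\eps>0$,
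\[
\|e^{-\ii t\Delta}\phi(D/2)u\|_{L^{p_n}(\R^n;L^2(-T,T))}\lesssim_\eps T^{1/2}\langle T\rangle^\eps\|u\|_{p_n}.
\]
\end{lemma}

\begin{proof}
Let $s=\frac12+\eps$. By Theorem \ref{thm:input}\ref{in:ls} and H\"older's inequality on dyadic time intervals, the function
\[
x\mapsto\|\langle t\rangle^{-s}e^{\ii t|D|}\psi(D)u(x)\|_{L^2_t}\eqsim\sup_{\|H\|_{H^s}\le1}|H(|D|)\psi(D)u(x)|
\]
has $L^{p_n}$-norm $\lesssim\|u\|_{p_n}$. The substitution $r\mapsto r^2$ preserves $H^s$ locally on $\R_+$, so $|D|$ may be replaced by $|D|^2$. By scaling, the part $\psi(2^jD)u$ contributes at most a multiple of $2^j(4^{-j}T)^s\|u\|_{p_n}$ whenever $j\geq-1$ and $4^j\le T$. These bounds sum to $\lesssim T^s\|u\|_{p_n}$. On the remaining low-frequency part, $e^{-\ii t\Delta}$ has uniformly $L^1$-bounded kernels for $|t|\le T$, and Minkowski's inequality applies.
\end{proof}

\subsection{Estimates at a single frequency scale}
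For $\kappa\geq1$, a \emph{$\kappa$-symbol} is a function $m(\xi)=G(|\xi|^2)$ with $\operatorname{supp}G\subseteq[\frac14,4]$ and $\|G^{(l)}\|_2\le C_l\kappa^l$ for all $l\in\NN_0$. Implicit constants may depend on the sequence $(C_l)$. We write $A\lessapprox B$ if $A\lesssim_\eps\kappa^\eps B$ for all $\eps>0$.

For $p\in(1,\infty]$ and $b\in(0,1)$, let $S(p,b)$ be the infimum of all $s\geq\frac12$ such that $\|m\|_{M^p_b}\lesssim\kappa^s$ for all $\kappa$ and all $\kappa$-symbols. By interpolation with change of weights \cite{St}, $S$ is a convex function of $(\frac1p,b)$. By duality, $S(p,b)=S(p',1-b)$ for $p<\infty$.

We split a $\kappa$-symbol according to its normal frequency. With $\vartheta_0=32\kappa^{-1/2}$, let
\[
m^{\vartheta_0}=\phi(\xi_1/\vartheta_0)m,\qquad m^\vartheta=\psi(\xi_1/\vartheta)m\quad(\vartheta=2\vartheta_0,4\vartheta_0,\dots).
\]
These pieces sum to $m$, and only $O(\log2\kappa)$ of them are non-zero. We have $\|G^{(l)}\|_\infty\lesssim\kappa^{l+1/2}$ and $\vartheta\kappa\geq\kappa^{1/2}\geq1/\vartheta$. So each $\xi_1$-derivative of $m^\vartheta$ costs a factor $\vartheta\kappa$, and each other derivative a factor $\kappa$. Hence the kernel $K$ of $m^\vartheta(D)$ satisfies
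\begin{equation}\label{eq:tail}
\|K(t,\cdot)\|_{L^1(\R^{d-1})}\lesssim_L\kappa^d\langle t/R\rangle^{-L}\quad\text{for all }L,
\end{equation}
with $R=\vartheta\kappa$. The kernel of $m(D)$ satisfies \eqref{eq:tail} with $R=\kappa$. The next lemma turns mixed-norm estimates for such kernels into weighted ones.

\begin{lemma}\label{lem:loc}
Let $1\le r<p\le\infty$, $b>0$, $\frac1p\le b<\frac1r$ and $1\le R\lesssim\kappa$. If \eqref{eq:tail} holds and $\|K*f\|_p\le A\|f\|_{L^rL^p}$ for all $f$, then
\[
\|K*f\|_{L^p_b}\lessapprox\big(1+AR^{\frac1r-\frac1p}\big)\|f\|_{L^p_b}.
\]
\end{lemma}

\begin{proof}
Let $R'=\kappa^\eps R$ and $K'=\phi(x_1/R')K$. By \eqref{eq:tail} with large $L$, \eqref{eq:max} applies to $K-K'$. The kernel $K'$ is an integrable superposition of modulations of $K$, so it obeys the same mixed-norm bound up to a constant. Let $f_l$ be the restriction of $f$ to $\{lR'\le x_1<(l+1)R'\}$. The functions $K'*f_l$ have boundedly overlapping supports, and
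\[
\|K'*f_l\|_{L^p_b}\lesssim A(\langle l\rangle R')^{b-\frac1p}\|f_l\|_{L^rL^p}\lesssim A(R')^{\frac1r-\frac1p}\|f_l\|_{L^p_b}.
\]
The last step is H\"older's inequality, with $b<\frac1r$ needed for $l\in\{-1,0\}$. Now take the $\ell^p$-norm in $l$.
\end{proof}

\begin{proposition}\label{prop:vertices}
Let $b\in(0,1)$.
\begin{enumerate}[(a)]
\item\label{v:2} $S(2,b)=\frac12$.
\item\label{v:inf} $S(\infty,b)\le\frac d2$ if $d\geq2$, and $S(\infty,b)\le\max\{\frac12,b\}$ if $d=1$.
\item\label{v:low} If $d\geq3$, $p=p_{d-1}$ and $\frac1p\le b<\frac1{p'}$, then $S(p,b)\le d\beta$.
\item\label{v:crit} If $d\geq2$, $p=p_d$ and $\frac1p\le b<\frac12$, then $S(p,b)=\frac12$.
\end{enumerate}
Parts \ref{v:2} and \ref{v:inf} do not use Theorem \ref{thm:input}.
\end{proposition}

\begin{proof}[Proof of \ref{v:2}, \ref{v:inf} and \ref{v:low}]
\ref{v:2} By duality we may take $b\geq\frac12$. We have $\int|m^\vartheta(\xi)|^2\dd\xi_1\lesssim1/\vartheta$ uniformly in $\tilde\xi$. For $\vartheta>\vartheta_0$ this follows by substituting $\tau=|\xi|^2$, and for $\vartheta_0$ from $\|G\|^2_\infty\lesssim\kappa$. By Minkowski's inequality and Plancherel's theorem, $\|m^\vartheta(D)f\|_2\lesssim\vartheta^{-1/2}\|f\|_{L^1L^2}$. Apply Lemma \ref{lem:loc} with $r=1$ and $R=\vartheta\kappa$, and sum over $\vartheta$.

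\ref{v:inf} Let $K(x)=K_0(|x|)$ be the kernel of $m(D)$ and choose $r\in(1,2]$ with $b<\frac1r$. We apply Lemma \ref{lem:loc} with $R=\kappa$ and $A=\|K\|_{L^{r'}L^1}$. If $d=1$, then $A\lesssim1$ by the Hausdorff--Young inequality, so $S(\infty,b)\le\frac1r$. If $d\geq2$, then $q(\varrho):=\varrho^{(d-1)/2}|K_0(\varrho)|$ satisfies $\|q\|_2\lesssim1$, and
\[
\|K(t,\cdot)\|_1=c\int_{|t|}^\infty|K_0(\varrho)|(\varrho^2-t^2)^{\frac{d-3}2}\varrho\dd\varrho\le c\int_{|t|}^\infty\frac{\varrho^{\frac{d-2}2}q(\varrho)}{(\varrho-|t|)^{1/2}}\dd\varrho.
\]
The range $\varrho>\kappa^{1+\eps}$ contributes $O(1)$ to $A$ by the decay of $K$. On the remaining range, Young's inequality gives $A\lessapprox\kappa^{(d-2)/2+1/r'}$. Thus $A\kappa^{1/r}\lessapprox\kappa^{d/2}$.

\ref{v:low} Write $G(\tau)=\int\mu(t)e^{\ii t\tau}\dd t$ and $I_T=\{T/2<|t|\le T\}$ for $T\in2^\ZZ$. Then
\begin{equation}\label{eq:schr}
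m(D)=\int\mu(t)e^{-\ii t\Delta}\dd t,\qquad\|\mu\|_{L^2(I_T)}\lesssim\min\{1,\kappa/T\}.
\end{equation}
Hence $m(D)f=\int\mu(t)e^{-\ii t\partial_1^2}h_t\dd t$ with $h_t=e^{-\ii t\tilde\Delta}\phi(\tilde D/2)f$, where the tilde indicates action in $\tilde x$. For fixed $\tilde x$,
\[
\|e^{-\ii t\partial_1^2}h_t\|_{L^p(\R;L^2(I_T))}\lesssim T^{-\beta}\|h_t\|_{L^{p'}(\R;L^2(I_T))}.
\]
Indeed, for arbitrary families $(h_t)$ this holds for $p=2$ by unitarity, and for $p=\infty$ because the kernels are $O(T^{-1/2})$. The general case follows by interpolation. Take the $L^p$-norm in $\tilde x$ and use Minkowski's inequality and Lemma \ref{lem:stein} with $n=d-1$. By the Cauchy--Schwarz inequality in $t$,
\[
\|m(D)f\|_p\lesssim\sum_T\min\{1,\kappa/T\}T^{\frac12-\beta}\langle T\rangle^\eps\|f\|_{L^{p'}L^p}\lesssim\kappa^{\frac12-\beta+\eps}\|f\|_{L^{p'}L^p}.
\]
Lemma \ref{lem:loc} with $r=p'$ and $R=\kappa$ gives $S(p,b)\le\frac12+\beta$. This equals $d\beta$, since $(d-1)\beta=\frac12$.
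\end{proof}

For \ref{v:crit} we follow the square function method of C\'ordoba \cite{Co} and Carbery \cite{Ca}. The weight is paid for by a gain in the maximal function when it is restricted to a hyperplane.

\begin{proof}[Proof of \ref{v:crit}]
Here $\beta=\frac1{2d}$ and $(p/2)'=d$. By Lemma \ref{lem:loc} with $r=2$, it suffices to prove
\begin{equation}\label{eq:key}
\|m^\vartheta(D)f\|_p\lessapprox\kappa^{1/2}R^{-\beta}\|f\|_{L^2L^p},\qquad R=\vartheta\kappa.
\end{equation}
By \eqref{eq:schr} and Lemma \ref{lem:stein}, $\|m(D)\|_{\LL(L^p)}\lessapprox\kappa^{1/2}$. Young's inequality gives $\|\phi(D_1/\vartheta_0)f\|_p\lesssim\vartheta_0^\beta\|f\|_{L^2L^p}$. This proves \eqref{eq:key} for $\vartheta_0$, so let $\vartheta>\vartheta_0$. Fix $L=d+2$.

\textit{Step 1: the square function.} A partition of unity at scale $1/\kappa$ and Sobolev's inequality on each interval give $G=\sum_\nu c_\nu G_\nu$ with $\sum_\nu|c_\nu|^2\lesssim\kappa$. Here the $G_\nu$ are supported in boundedly overlapping subintervals of $[\frac14,4]$ of length at most $2/\kappa$, and $|G_\nu^{(l)}|\le\kappa^l$ for $l\le L$.

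Let $(\omega_\theta)$ be a maximal $\kappa^{-1/2}$-separated subset of $S^{d-1}$. Choose real smooth $\zeta_\theta$, supported where $\frac14\le|\xi|\le4$ and $|\xi/|\xi|-\omega_\theta|\le2\kappa^{-1/2}$, such that $|\partial^\alpha\zeta_\theta|\lesssim\kappa^{|\alpha|/2}$ and $\sum_\theta\zeta_\theta^2=1$ on $\operatorname{supp}m$. Put
\[
f_\theta=\zeta_\theta(D)\psi(D_1/\vartheta)f,\qquad f_{\nu,\theta}=G_\nu(|D|^2)\zeta_\theta(D)f_\theta.
\]
Only those $\theta$ with $\vartheta/16\le|\omega_\theta\cdot e_1|\le9\vartheta$ occur, and $m^\vartheta(D)f=\sum_\nu c_\nu\sum_\theta f_{\nu,\theta}$.

Pick $\tau_\nu\in\operatorname{supp}G_\nu$ and apply Theorem \ref{thm:input}\ref{in:sq} to
\[
U_\theta(x,t)=\widehat\phi(t/\kappa)\sum_\nu\epsilon_\nu e^{\ii t\sqrt{\tau_\nu}}f_{\nu,\theta}(x),
\]
where the $\epsilon_\nu$ are independent random signs. Averaging over the signs with the Khintchine--Kahane inequality yields the second estimate in
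\begin{equation}\label{eq:sq}
\|m^\vartheta(D)f\|_p\lesssim\kappa^{\frac12}\Big\|\Big(\sum_\nu\Big|\sum_\theta f_{\nu,\theta}\Big|^2\Big)^{\frac12}\Big\|_p\lessapprox\kappa^{\frac12}\Big\|\sum_{\nu,\theta}|f_{\nu,\theta}|^2\Big\|_{p/2}^{1/2}.
\end{equation}

\textit{Step 2: local orthogonality.} If symbols $\mu_i$ have boundedly overlapping supports and uniformly bounded derivatives up to order $L$, then
\begin{equation}\label{eq:orth}
\sum_i\int|\mu_i(D)u|^2\langle x\rangle^{-2L}\dd x\lesssim\int|u|^2\langle x\rangle^{-2L}\dd x.
\end{equation}
This is dual to $\|\sum_i\mu_iv_i\|_{H^L}^2\lesssim\sum_i\|v_i\|_{H^L}^2$, which follows from the product rule. Let $x^\perp$ be the component of $x$ orthogonal to $\omega_\theta$, and set
\[
W(x)=\kappa^{-\frac d2}\langle\kappa^{-\frac12}x\rangle^{-2L},\qquad W_\theta(x)=\kappa^{-\frac{d+1}2}\big(1+\kappa^{-1}|x\cdot\omega_\theta|+\kappa^{-\frac12}|x^\perp|\big)^{-2L}.
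\]
The spectrum of $f_{\nu,\theta}$ lies in a box with sides $O(\kappa^{-1})$ along $\omega_\theta$ and $O(\kappa^{-1/2})$ across it. So $|f_{\nu,\theta}|^2\lesssim|f_{\nu,\theta}|^2*W_\theta$. Derivatives of $G_\nu(|\xi|^2)\zeta_\theta(\xi)$ cost $\kappa$ along $\omega_\theta$ and $\kappa^{1/2}$ across it. After affine changes of variables, \eqref{eq:orth} therefore gives
\[
\sum_\nu|f_{\nu,\theta}|^2\lesssim|f_\theta|^2*W_\theta,\qquad\sum_\theta|f_\theta|^2*W\lesssim|f|^2*W.
\]
Also $W_\theta\lesssim W*W_\theta$. For $g\geq0$ and $\mathcal Ng:=\sup_\theta W_\theta*g$ we obtain
\[
\int\sum_{\nu,\theta}|f_{\nu,\theta}|^2g\lesssim\int(|f|^2*W)\,\mathcal Ng\lesssim\|f\|_{L^2L^p}^2\|\mathcal Ng\|_{L^\infty L^d}.
\]
In view of \eqref{eq:sq}, it remains to prove $\|\mathcal Ng\|_{L^\infty L^d}\lessapprox R^{-1/d}\|g\|_d$.

\textit{Step 3: the maximal function on a hyperplane.} By translation it is enough to consider the hyperplane $y_1=0$. Let $H=g*\kappa^{-d/2}\langle\kappa^{-1/2}\cdot\rangle^{-L}$. Then $\|H\|_d\lesssim\|g\|_d$, and $H(x)\eqsim H(x')$ if $|x-x'|\lesssim\kappa^{1/2}$. Comparing kernels, and then parametrising the line by its first coordinate, we get
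\begin{align*}
W_\theta*g(0,\tilde y)&\lesssim\frac1\kappa\int\langle t/\kappa\rangle^{-L}H((0,\tilde y)+t\omega_\theta)\dd t\\
&\lesssim\sup_{|v|\le\kappa^{1/2}}\frac1R\int\langle s/R\rangle^{-L}H(s,\tilde y+sv)\dd s.
\end{align*}
The part $|s|\le1$ is $\lesssim R^{-1}H(0,\tilde y)$, whose $L^d$-norm is $\lesssim R^{-1}\|H\|_d$. For dyadic $T\geq1$ we claim that
\begin{equation}\label{eq:nik}
\Big\|\sup_{|v|\le\kappa}\frac1T\int_T^{2T}H(\pm s,\tilde y+sv)\dd s\Big\|_{L^d(\dd\tilde y)}\lesssim(\kappa T)^\eps T^{-1/d}\|H\|_d.
\end{equation}
Given this, the proof is finished by
\[
\sum_T\frac TR\langle T/R\rangle^{-L}(\kappa T)^\eps T^{-1/d}\lesssim\kappa^{2\eps}R^{-1/d}.
\]

To prove \eqref{eq:nik}, replace $H$ by $H(\pm Ts,\kappa T\tilde x)$. This accounts for the factor $T^{-1/d}$. It reduces us to $s\in[1,2]$, $|v|\le1$ and a function that is comparable to a constant on balls of radius $1/(\kappa T)$. By translation and bounded overlap we may restrict to $|\tilde y|\le1$ and to the values of the function on $[\frac12,3]\times B(0,4)$. As in \cite{Ta}, we use the map $(s,\tilde x)\mapsto(1/s,\tilde x/s)$, which is bi-Lipschitz on this set. It sends $\{(s,\tilde y+sv):1\le s\le2\}$ to a segment with direction $(1,\tilde y)$, whatever $v$ is. By local constancy, the integral over this segment is controlled by averages over tubes of radius comparable to $1/(\kappa T)$ in that direction. So \eqref{eq:nik} follows from Theorem \ref{thm:input}\ref{in:kak}.
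\end{proof}

\begin{corollary}\label{cor:S}
For $p\in(1,\infty)$ and $b\in(0,1)$ we have $S(p,b)\le s_*(p,b)$. Without using Theorem \ref{thm:input}, we have $S(p,b)\le s_*(p,1)$.
\end{corollary}

\begin{proof}
For the first assertion we may assume $p>2$, by duality and Proposition \ref{prop:vertices}\ref{v:2}. We use $(\beta,b)\in[0,\frac12]\times[0,1]$ as coordinates. Let $d\geq2$ and put
\begin{gather*}
O_i=(0,i),\qquad Z_i=(\tfrac12,i)\qquad(i=0,1),\\
V_0=(\tfrac1{2d},\tfrac12-\tfrac1{2d}),\qquad V_1=(\tfrac1{2d},\tfrac12),\qquad V_2=(\tfrac1{2(d-1)},\tfrac d{2(d-1)}).
\end{gather*}
Note that $V_2=Z_1$ if $d=2$. By Proposition \ref{prop:vertices}, each of these points is a limit of points at which $S$ obeys the following bound: $\frac12$ for $O_0,O_1,V_0,V_1$, $\frac d2$ for $Z_0,Z_1$, and $\frac d{2(d-1)}$ for $V_2$. The rectangle is covered by the polygons below. On each of them, the listed affine function takes exactly these values at the vertices.
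\[
\begin{array}{c|c|c|c|c}
O_0V_0V_1O_1&O_0Z_0V_0&V_0Z_0Z_1V_2V_1&O_1V_1V_2&O_1V_2Z_1\\\hline
\frac12&(d-1)\beta+\frac12-b&d\beta&\frac12(d\beta+b)&(d-1)\beta+b-\frac12
\end{array}
\]
Each of these functions is at most $s_*(p,b)$. For the fourth, note that it equals $\frac14+\frac12((d-1)\beta+b-\frac1p)$. Convexity, and the resulting continuity of $S$ in the open rectangle, give $S\le s_*$.

For $d=1$, let $V=(\frac12,\frac12)$. Argue in the same way with $\frac12$ on $O_0Z_0VO_1$ and $b-\frac1p$ on $O_1VZ_1$. This uses only \ref{v:2} and \ref{v:inf}, and it gives $S(p,b)\le\max\{\frac12,|b-\frac1p|\}$.

The second assertion will be needed, and is claimed, only for $b\geq\frac12$ when $d=1$. In that case it follows from the last bound, as $s_*(p,1)=\max\{\frac12,\frac1{p'}\}$. For $d\geq2$, interpolation between \ref{v:2} and \ref{v:inf} and duality give $S(p,b)\le\frac12+(d-1)\beta=s_*(p,1)$.
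\end{proof}

\subsection{Summation over the frequency scales}
Theorem \ref{thm:Ap} follows from Corollary \ref{cor:S} and the next lemma. We use the following theorem of Seeger \cite{Se}. Suppose that, for all $t>0$, $\psi\,m(t\,\cdot)$ is an $L^p$-multiplier of norm at most $A$, with derivatives up to order $d+1$ bounded by $B$. Then $\|m(D)\|_{\LL(L^p)}\lesssim A\log(2+B/A)$.

\begin{lemma}\label{lem:sum}
If $p\in(1,\infty)$, $b\in(0,1)$ and $s>S(p,b)$, then $\|F(|\cdot|^2)\|_{M^p_b}\lesssim\|F\|_{\HH^s}$.
\end{lemma}

\begin{proof}
Let $\|F\|_{\HH^s}\le1$ and $S(p,b)<s_1<s$, and put $m=\kappa^sF_\kappa(|\cdot|^2)$ with $F_\kappa$ from \eqref{eq:H2}. It suffices to show $\|m\|_{M^p_b}\lessapprox\kappa^{s_1}$.

Each $\psi\,m(t\,\cdot)$ is a $\kappa$-symbol, so its $M^p_b$-norm is $\lesssim\kappa^{s_1}$. Testing on $f(\cdot-Te_1)$ with $T\to\infty$ gives the same bound on unweighted $L^p$. By Seeger's theorem, $\|m(D)\|_{\LL(L^p)}\lessapprox\kappa^{s_1}$. The weight is essentially constant on neighbouring dyadic slabs. Hence the sum of the operators $\chi_Rm(D)\chi_\rho$ with $\frac14\le R/\rho\le4$ has norm $\lessapprox\kappa^{s_1}$ on $L^p_b$.

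For the other pairs, let $Q=\max\{R,\rho\}$ and $m_j=\psi(2^{-j}\cdot)m$, $j\in\ZZ$. The kernel of $m_j(D)$ satisfies $\|K_j(t,\cdot)\|_1\lesssim\kappa^{C}2^j\langle2^jt\rangle^{-3/2}$ with $C=C(d)$. The two slabs are at distance $\gtrsim Q$, so H\"older's inequality gives
\begin{equation}\label{eq:off}
\|\chi_Rm_j(D)\chi_\rho\|_{\LL(L^p_b)}\lesssim\kappa^C\,\frac{2^jQ}{\langle2^jQ\rangle^{3/2}}\,\frac{R^b\rho^{1-b}}Q.
\end{equation}
The left-hand side is also $\lesssim\kappa^{s_1}$. Take the geometric mean of the two bounds, with weight $\eps$ on \eqref{eq:off}. The result is summable in $j$ and decays geometrically in $|\log(R/\rho)|$. By Young's inequality for sequences, these pairs contribute $\lesssim\kappa^{s_1+C\eps}$.
\end{proof}

\section{Growth of the semigroup}\label{sec:semi}
We prove Theorem \ref{thm:main}\ref{it:semi}. Scalar bounds in $M^p_b$ extend to Hilbert-valued functions by the Marcinkiewicz--Zygmund theorem, and Section \ref{sec:red} applies to any $X$. Lower bounds can be tested on a one-dimensional subspace of $X$. So we may take $X=\CC$ here and in the proofs of \ref{it:calc} and \ref{it:opt}.

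For $\Phi\in\Sw(\R^d)$ and $|\tau|\geq1$, the kernel of the multiplier $e^{\ii\tau|\xi|^2}\Phi(\xi)$ is
\begin{equation}\label{eq:chirp}
c_\pm|\tau|^{-\frac d2}e^{-\ii|x|^2/4\tau}\Psi_\tau(x/\tau),\qquad\Psi_\tau(\omega)=\int e^{\ii\omega\cdot y/2}e^{-\ii|y|^2/4\tau}\check\Phi(y)\dd y.
\end{equation}
The functions $\Psi_\tau$ are bounded in $\Sw$ and converge in $\Sw$ to $\Phi(-\cdot/2)$ as $|\tau|\to\infty$.

\begin{lemma}\label{lem:pitt}
Let $b\in(0,1)$. Then $\|e^{\ii\tau|\cdot|^2}\Phi\|_{M^p_b}\lesssim\langle\tau\rangle^{\sigma(p,b)}$, uniformly for $\tau\in\R$ and for $\Phi$ in a bounded subset of $\Sw(\R^d)$.
\end{lemma}

\begin{proof}
By duality and \eqref{eq:max} we may assume $p\le2$ and $T:=|\tau|\geq1$. Pitt's inequality on $\R$ (see \cite{BH}) states that $\||\xi|^{-v-2\beta}\hat u\|_p\lesssim\||y|^vu\|_p$ for $0\le v<\frac1{p'}$. After scaling,
\begin{equation}\label{eq:pitt}
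\Big\||x/T|^{-v-2\beta}\,T^{-\frac12}\int e^{\ii xy/2\tau}u(y)\dd y\Big\|_p\lesssim T^{\beta+v}\big\||y/T|^vu\big\|_p.
\end{equation}
Choose $v=\max\{0,b-\frac1p,\frac1{p'}-b\}<\frac1{p'}$. Then $d\beta+v=\sigma(p,b)$ and $-v-2\beta\le b-\frac1p\le v$. On the cube $Q_l=T(l+[-\frac12,\frac12)^d)$, $l\in\ZZ^d$, we therefore have
\begin{equation}\label{eq:cube}
|x_1/T-l_1|^{v}\lesssim\Big(\frac{|x_1|}{T\langle l_1\rangle}\Big)^{b-\frac1p}\lesssim|x_1/T-l_1|^{-v-2\beta}.
\end{equation}
On $Q_l\times Q_{l'}$, a smooth cut-off and Fourier inversion express $\Psi_\tau((x-y)/\tau)$ as a superposition of functions $e^{\ii\omega\cdot(x-y)}$, of total mass $\lesssim\langle l-l'\rangle^{-d-2}$. Centre both cubes at the origin. Up to unimodular functions of $x$ and of $y$, what remains of \eqref{eq:chirp} is the kernel $T^{-d/2}e^{\ii x\cdot y/2\tau}$.

Apply \eqref{eq:pitt} in the first variable, and with $v=0$ in each of the others. By \eqref{eq:cube}, the block from $Q_{l'}$ to $Q_l$ has norm $\lesssim T^{d\beta+v}\langle l-l'\rangle^{-d-1}$ on $L^p_b$. This is summable in $l-l'$.
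\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:semi}]
Write $z=t(1-\ii\tau)$ with $t>0$, and let $\kappa=|z|/t\eqsim\langle\tau\rangle$.

\textit{Step 1: the upper bound.} Let $m=e^{-z|\cdot|^2}$ and $\Lambda=t^{-1/2}$, so that $m(\Lambda\xi)=e^{\ii\tau|\xi|^2}e^{-|\xi|^2}$. For $a<1$, use \eqref{eq:small} and Lemma \ref{lem:pitt}. For $a>1$, let $b=\frac12+\beta$. In the notation of Proposition \ref{prop:lift},
\[
(\Lambda_j/\kappa)^{2N}(\Delta^Nm_j)(\Lambda\xi)=e^{\ii\tau|\xi|^2}\Phi_j(\xi).
\]
Because of the Gaussian factor and $|\tau|\le\kappa$, the $\Phi_j$ are bounded in $\Sw$, uniformly in $j$ and $z$. So the proposition applies with $A\lesssim\kappa^{\sigma(p,b)}=\kappa^{d\beta}$, and $d\beta+a-b=\sigma$.

\textit{Step 2: norms of Gaussians.} Let $G^n_w(x)=(4\pi w)^{-n/2}e^{-|x|^2/4w}$ on $\R^n$, and put $\kappa_w=|w|/\operatorname{Re}w$ and $\ell=|w|(\operatorname{Re}w)^{-1/2}$. Then $|G^1_w(x)|=(4\pi|w|)^{-1/2}e^{-x^2/4\ell^2}$. Moreover, $\partial^jG^1_w=(\operatorname{Re}w)^{-j/2}P(x/\ell)G^1_w$, where the polynomial $P$ has degree $j$, bounded coefficients and leading coefficient of modulus $2^{-j}$. Hence
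\begin{equation}\label{eq:gauss}
\|\partial^jG^1_w\|_{L^p(\R_+,w_\gamma)}\eqsim(\operatorname{Re}w)^{\frac{a-1-j}2}\kappa_w^{a-\frac12}.
\end{equation}
The unweighted norms are given by the case $a=\frac1p$.

\textit{Step 3: the lower bound.} Put $u_{w,w'}=\partial^{1-k_\bc}G^1_w\otimes G^{d-1}_{w'}\in\Sw_\bc$, so that $T^d_\bc(z)u_{w,w'}=u_{w+z,w'+z}$. If $\operatorname{Re}w=\operatorname{Re}w'\in\{t,2t\}$, then \eqref{eq:gauss} gives
\[
\|u_{w,w'}\|_Y\eqsim c(t)\,\kappa_w^{a-\frac12}\kappa_{w'}^{(d-1)(\frac1p-\frac12)},
\]
with $c(t)$ independent of $w$ and $w'$. For $w=t$ we have $\kappa_w=1$ and $\kappa_{w+z}\eqsim\kappa$. For $w=\bar z$ we have $\kappa_w=\kappa$ and $\kappa_{w+z}=1$. Choosing $w,w'\in\{t,\bar z\}$ according to the signs of the exponents, we get $\|T^d_\bc(z)\|\gtrsim\kappa^{|a-1/2|+(d-1)\beta}$.

Next let $f_T=G^d_w(\cdot-Te_1)-(-1)^{k_\bc}G^d_w(\cdot+Te_1)$. As $T\to\infty$, $T^{-\gamma/p}\|f_T\|_Y$ tends to $\|G^d_w\|_{W^{k,p}(\R^d)}$. The same choice of $w\in\{t,\bar z\}$ now gives $\|T^d_\bc(z)\|\gtrsim\kappa^{d\beta}$. Altogether $\|T^d_\bc(z)\|\gtrsim\kappa^\sigma$.

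This suffices unless $t\geq1$ and $a>2-k_\bc$. In that case take $w=1$ and $w'\in\{t,\bar z\}$ as before. Then $\|u_{1,w'}\|_Y\lesssim\|G^{d-1}_{w'}\|_p$, and \eqref{eq:gauss} yields
\[
\|T^d_\bc(z)\|\gtrsim\kappa^{(d-1)\beta}\|\partial^{1-k_\bc}G^1_{1+z}\|_{L^p(\R_+,w_\gamma)}\eqsim\kappa^\sigma t^{\alpha_{\bc,\gamma}-1}.\qedhere
\]
\end{proof}

\section{The H\"ormander calculus and its optimality}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:calc}]
For $a<1$, the bound $C_s(\lambda)\lesssim\Gamma(1/\lambda)$ follows from Theorem \ref{thm:Ap} and Corollary \ref{cor:lift}. For $a>1$, take $b$ close to $1$. By the second assertion of Corollary \ref{cor:S} and Lemma \ref{lem:sum}, Corollary \ref{cor:lift} applies with every $s_0>s_*(p,1)$. This is enough, because
\begin{equation}\label{eq:large}
s_*(p,1)+a-1=\max\{\sigma,a-\tfrac1p\}=s_*(p,a),\qquad a>1.
\end{equation}
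The reverse bound follows from \ref{it:semi} with $F(\tau)=e^{-\tau/\lambda}$, whose $\HH^s$-norm does not depend on $\lambda$.

If $\gamma<(2-k_\bc)p-1$, then $\Gamma$ is constant. For $f\in\Sw_\bc$, all derivatives of $F(\lambda+|D|^2)f$ converge pointwise to those of $F(|D|^2)f$ as $\lambda\downarrow0$. Fatou's lemma gives $C_s(0)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:umd}]
Let $s_0>d+\frac12$, $\|F\|_{\HH^{s_0}}\le1$ and $m=F(|\cdot|^2)$. Then $|\partial^\alpha m(\xi)|\lesssim|\xi|^{-|\alpha|}$ for $|\alpha|\le d$. By Mihlin's theorem for UMD spaces \cite[Theorem 5.5.10]{HNVW}, $m(D)$ is bounded on $L^p(\R^d;X)$.

The functions $\psi\,m(2^j\cdot)$ are bounded in $H^{s_0}(\R^d)$ and have fixed compact support, so their kernels are $O(\langle x\rangle^{-s_0})$. Therefore $\|K_j(t,\cdot)\|_1\lesssim2^j\langle2^jt\rangle^{-3/2}$, and \eqref{eq:off} holds with $\kappa=1$. Summing as in Lemma \ref{lem:sum}, we get $\|m\|_{M^p_b}\lesssim1$ for all $b\in(0,1)$. Now apply Corollary \ref{cor:lift}, with $b$ close to $1$ if $a>1$, and conclude as in the previous proof.
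\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:opt}]
Suppose that $s>\frac12$ and $C_s(\lambda)<\infty$ for some $\lambda\geq0$. We show that $s\geq s_*$. Taking $F=G(\cdot-\lambda)$ gives
\begin{equation}\label{eq:test}
\|G(|D|^2)\|_{\LL(Y)}\lesssim\|G\|_{H^s},\qquad\operatorname{supp}G\subseteq[\tfrac14,4].
\end{equation}
Below, $\kappa$ is large.

\textit{Step 1: the semigroup.} The function $F(\tau)=e^{-(1+\ii\kappa)\tau}$ has $\HH^s$-norm $\lesssim\kappa^s$. So \ref{it:semi} gives $s\geq\sigma$.

\textit{Step 2: translations.} We show $s\geq|a-\frac1p|=|\gamma|/p$. For $d\geq2$ this follows from Step 1, so let $d=1$. Choose $\chi\in C_{\rm c}^\infty(\frac14,4)$ and $0\neq u\in\Sw_\bc$ with $\chi(D^2)u=u$. Put
\[
G(\tau)=\chi(\tau)\cos(\kappa\sqrt\tau),\qquad u_\kappa=\tfrac12\big(u(\cdot-\kappa)+u(\cdot+\kappa)\big).
\]
Then $\|G\|_{H^s}\lesssim\kappa^s$ and $\|u_\kappa\|_Y\eqsim\kappa^{\gamma/p}$. We have $G(D^2)u=u_\kappa$, and $G(D^2)u_\kappa=\frac12(u+u_{2\kappa})$ has norm $\gtrsim1$. So \eqref{eq:test} gives $s\geq|\gamma|/p$.

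\textit{Step 3: translation combined with tangential focusing.} By \eqref{eq:large}, the last term of $s_*$ only has to be considered for $a<1$. Let $f\in\Sw(\R^d)$ have spectrum in $B(e_1,\frac14)$, and put $f^\sharp(x)=f(x)-(-1)^{k_\bc}f(-x_1,\tilde x)$. By \eqref{eq:max}, $\|f^\sharp\|_Y\eqsim\|f\|_{L^p_a}$. Hence \eqref{eq:test} implies
\begin{equation}\label{eq:test2}
\|G(|D|^2)f\|_{L^p_a}\lesssim\|G\|_{H^s}\|f\|_{L^p_a}.
\end{equation}
Take $G(\tau)=e^{-\ii\kappa\tau}\phi(\kappa^{1/2}(\tau-1)/4)$, so that $\|G\|_{H^s}\lesssim\kappa^{s-1/4}$. On functions with spectrum in
\[
\{|\xi_1-1|\le\kappa^{-1/2},\ |\tilde\xi|\le\kappa^{-1/4}\},
\]
the operator $G(|D|^2)$ acts as $e^{\ii\kappa\partial_1^2}e^{\ii\kappa\tilde\Delta}$. Fix non-zero $u\in\Sw(\R)$ and $\tilde u\in\Sw(\R^{d-1})$ with spectrum in the unit ball. Put $h(x_1)=e^{\ii x_1}u(\kappa^{-1/2}x_1)$ and $\tilde h(\tilde x)=\tilde u(\kappa^{-1/4}\tilde x)$. Since
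\[
|e^{\pm\ii\kappa\partial_1^2}h(x_1)|=\big|(e^{\pm\ii\partial_1^2}u)(\kappa^{-1/2}(x_1\mp2\kappa))\big|,
\]
and by \eqref{eq:chirp} with $|\tau|=\kappa^{1/2}$ in dimension $d-1$, we have
\[
\frac{\|e^{\pm\ii\kappa\partial_1^2}h\|_{L^p(\R,w_\gamma)}}{\|h\|_{L^p(\R,w_\gamma)}}\eqsim\kappa^{\frac\gamma{2p}},\qquad\frac{\|e^{\pm\ii\kappa\tilde\Delta}\tilde h\|_p}{\|\tilde h\|_p}\eqsim\kappa^{\frac{d-1}2(\frac1p-\frac12)}.
\]
Let $f_1=h$ if $\gamma\geq0$, and $f_1=e^{-\ii\kappa\partial_1^2}h$ otherwise. Let $f_2=\tilde h$ if $p\le2$, and $f_2=e^{-\ii\kappa\tilde\Delta}\tilde h$ otherwise. For $f=f_1\otimes f_2$, \eqref{eq:test2} becomes
\[
\kappa^{\frac12(|\gamma|/p+(d-1)\beta)}\lesssim\kappa^{s-\frac14}.
\]
Letting $\kappa\to\infty$ completes the proof that $s\geq s_*$.
\end{proof}

\end{document}
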